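\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{A short proof of the splitting of a family of Prym-Tyurin varieties of exponent 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange, Recillas and Rojas attached Prym-Tyurin varieties of exponent 3 to \'etale triple coverings of hyperelliptic curves and proved that each is a product of two Jacobians. We derive this from the K\"unneth formula and the lines of the affine plane over $\mathbb F_3$, without Galois closures, representation theory or Kanev's criterion. The proof also determines exactly when the Abel-Prym map is an embedding.
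\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective curve and $\Theta$ the canonical polarization of its Jacobian. An abelian subvariety $P\subset JX$ is called a \emph{Prym-Tyurin variety of exponent $e$} if $\Theta|_P$ is $e$ times a principal polarization. Most known examples have the form $\im(\gamma_D-1)$, where $\gamma_D$ is the endomorphism of $JX$ induced by a correspondence $D$. The condition on the polarization is then usually verified with a criterion of Kanev \cite{kan}.

This note concerns the following example, due to Lange, Recillas and Rojas \cite{lrr}. Let $h:C\to\PP^1$ be a hyperelliptic curve of genus $g\ge3$, with involution $\iota$ and branch locus $B$, and let $f:\tilde C\to C$ be \'etale of degree 3. The curve
$$
X=(f^{(2)})^{-1}(g^1_2)\subset\tilde C^{(2)}
$$
is smooth (see section 2) and comes with a map $\pi:X\to g^1_2=\PP^1$ of degree 9. For $z\notin B$ write $h^{-1}(z)=\{x,\iota x\}$, $f^{-1}(x)=\{x_1,x_2,x_3\}$ and $f^{-1}(\iota x)=\{y_1,y_2,y_3\}$. The fibre $\pi^{-1}(z)$ is then a $3\times3$ matrix of points $P_{ij}=x_i+y_j$. The correspondence $D$ sends a point to the rest of its row and its column:
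$$
D(P_{ij})=\sum_{l\ne j}P_{il}+\sum_{k\ne i}P_{kj}.
$$
When $X$ is irreducible, put $P=\im(\gamma_D-1)\subset JX$. In sections 2 and 3 we prove the main theorem of \cite{lrr} (Theorem 5.2 there), including the assertion about polarizations.

\begin{thmA}
Suppose that $X$ is irreducible. Then $X=X_1\times_{\PP^1}X_2$ for a canonical unordered pair of simply ramified triple coverings $f_\nu:X_\nu\to\PP^1$ with disjoint branch loci. The projections $q_\nu:X\to X_\nu$ induce an isomorphism
$$
q_1^*+q_2^*:JX_1\times JX_2\stackrel{\sim}{\lra}P,
$$
under which $\Theta|_P$ is three times the product principal polarization. In particular $P$ is a Prym-Tyurin variety of exponent 3. Its dimension is $g-3$.
\end{thmA}

The analogue for two double coverings goes back to Mumford \cite[p.~346]{mum}. Theorem A was extended to higher degree by Salomon \cite{sal}, and to other groups and more factors by Carocca, Lange, Rodr\'\i guez and Rojas \cite{self,prod}. All these papers pass to a Galois closure and obtain the Prym-Tyurin property from a general criterion, that of \cite{kan} or of \cite{hecke}. In \cite{lrr,self,prod} representation theory then shows that $q_1^*+q_2^*$ is an isogeny onto $P$. Injectivity comes last, from a comparison of polarization types, and so depends on the criterion.

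We prove injectivity first, from the restriction sequence of the divisor $X\subset X_1\times X_2$. The rest of the theorem, the Prym-Tyurin property included, then follows from two identities between pull-backs and norms. Besides elementary facts about coverings, we use only the K\"unneth formula and the duality between pull-back and norm.

The ingredients have precedents. Section 2 rests on the change of coordinates $(i,j)\mapsto(i-j,i+j)$ of $\mathbb F_3^2$, which Salomon \cite[Section 2]{sal} records as an isomorphism between the $3\times3$ lattice graph and its complement. Equation \eqref{eq:lines} is an elementary counterpart of the projector computation in \cite[Section 5]{lrr} and of \cite[Lemma 4.2]{prod}. The proof of Proposition \ref{prop:emb}(a) is the classical Lefschetz-type argument for an ample divisor, in a case where the required vanishing holds for degree reasons.

In section 4 we reverse the construction, and in section 5 we turn to the Abel-Prym map $\beta_P=(\gamma_D-1)\circ\alpha:X\to P$, where $\alpha:X\to JX$ is an Abel map.

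\begin{thmB}
In the situation of Theorem A, the map $\beta_P$ is an embedding if and only if both $X_1$ and $X_2$ have positive genus.
\end{thmB}

In \cite{lrr} it is stated that $\beta_P$ is an embedding whenever $g\ge6$. That statement needs a correction, because a rational $X_\nu$ occurs for every $g$ (Remark \ref{rem:exc}). Theorem B proves it in all other cases, and also gives an embedding when $g=5$ and both curves are elliptic.

\section{Construction of the trigonal curves}

A \emph{transversal} of a $3\times3$ matrix $(P_{ij})$ is one of the six sets
$$
T_\sigma=\{P_{1\sigma(1)},P_{2\sigma(2)},P_{3\sigma(3)}\},\qquad\sigma\in S_3.
$$
Read the indices modulo 3. The even transversals are the lines $i-j=\mathrm{const}$ and the odd ones are the lines $i+j=\mathrm{const}$. Thus \emph{rows, columns, even transversals and odd transversals are the four classes of parallel lines of the affine plane $\mathbb F_3^2$.}

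The set of transversals does not change if we renumber the rows or columns or transpose the matrix. Neither does its division into two triples, since two distinct transversals have the same parity exactly when they are disjoint.

\begin{prop}\label{prop:fp}
The curve $X$ is smooth. It is the fibre product of two simply ramified triple coverings $f_\nu:X_\nu\to\PP^1$ whose branch loci partition $B$. For all $p\in X\setminus\pi^{-1}(B)$ the projections $q_\nu:X\to X_\nu$ satisfy
\begin{equation}\label{eq:lines}
D(p)+q_1^*q_1(p)+q_2^*q_2(p)=p+\pi^*\pi(p).
\end{equation}
\end{prop}

\begin{proof}
Over $U=\PP^1\setminus B$ the map $\pi$ is \'etale. Given $b\in B$, choose a coordinate $t$ on $C$ centred at $h^{-1}(b)$ with $\iota(t)=-t$, and let $s_1,s_2,s_3$ be the local sections of $f$ there. The points of $\tilde C^{(2)}$ near $\pi^{-1}(b)$ are the divisors $s_i(u)+s_j(v)$. Local coordinates are $(u,v)$ if $i\neq j$ and $(u+v,uv)$ if $i=j$. In both cases $X$ has the equation $u+v=0$, so $X$ is smooth.

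The fibres near $b$ are given by $P_{ij}=s_i(t)+s_j(-t)$. A small loop around $b$ replaces $t$ by $-t$. It therefore transposes the matrix and sends $T_\sigma$ to $T_{\sigma^{-1}}$. So it exchanges two transversals of one triple, those of the two 3-cycles, and fixes the other four.

The transversals of the fibres of $\pi$ form a six-sheeted covering of $U$. Loops around the points of $B$ generate $\pi_1(U)$ and preserve each triple, so this covering splits into two three-sheeted ones. Let $f_\nu:X_\nu\to\PP^1$ be their smooth completions. By the last paragraph each $b\in B$ is a simple branch point of one of them and is not a branch point of the other. Hence $X_1\times_{\PP^1}X_2$ is smooth.

Assigning to $p$ the two transversals through it defines a map $(q_1,q_2):X\to X_1\times_{\PP^1}X_2$ over $U$. It is an isomorphism over $U$, because two non-parallel lines meet in exactly one point. As both curves are smooth, it extends to an isomorphism over $\PP^1$.

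Finally, the four lines through $p$ cover every other point of the plane exactly once. The left side of \eqref{eq:lines} is the sum of these four lines with $p$ removed from two of them, so it equals the right side.
\end{proof}

\begin{rem}
These are the curves of \cite{lrr}. There $x_1,x_2,x_3$ are numbered $1,3,5$ and $y_1,y_2,y_3$ are numbered $2,4,6$. The monodromy group $G\simeq S_3\times S_3$ contains $(135)$ and $(246)$, so $X$ is irreducible. The curves $X$, $X_1$, $X_2$ correspond to the stabilizer $H=\langle(12)(34)(56),(35)(46)\rangle$ of $P_{11}$ and to the subgroups
$$
H_1=\langle H,(135)(246)\rangle,\qquad H_2=\langle H,(135)(264)\rangle
$$
of index 3 in $G$. These fix $\{P_{11},P_{22},P_{33}\}$ and $\{P_{11},P_{23},P_{32}\}$ respectively. Hence they are the stabilizers of the two transversals through $P_{11}$.
\end{rem}

\section{Comparison with the product of Jacobians}

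For a covering $q$ of curves let $N_q$ denote the norm map between the Jacobians. Recall that $N_q$ is the dual of $q^*$ when each Jacobian is identified with its dual by the canonical polarization (see \cite[\S1]{mum}).

\begin{prop}\label{prop:emb}
For $\nu=1,2$ let $f_\nu:X_\nu\to\PP^1$ be a covering of degree $d_\nu$ by a smooth connected projective curve, and assume that the two branch loci are disjoint. Let $X=X_1\times_{\PP^1}X_2$, with projections $q_\nu$.

\noindent{\rm(a)} The curve $X$ is smooth and connected, and
$$
\varphi=q_1^*+q_2^*:JX_1\times JX_2\lra JX
$$
is an embedding.

\noindent{\rm(b)} The dual map $N=(N_{q_1},N_{q_2})$ satisfies $N\varphi(a_1,a_2)=(d_2a_1,d_1a_2)$.
\end{prop}

\begin{proof}
(a) Over each point of $\PP^1$ one of the $f_\nu$ is \'etale, so $X$ is smooth. As a divisor on $X_1\times X_2$ it is the pull-back of the diagonal of $\PP^1\times\PP^1$, which has bidegree $(1,1)$. Let $L_\nu$ be a line bundle of degree 0 on $X_\nu$ and put $M_\nu=L_\nu\otimes f_\nu^*\OO(-1)$. Restriction to $X$ gives the exact sequence
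$$
0\lra M_1\boxtimes M_2\lra L_1\boxtimes L_2\lra q_1^*L_1\otimes q_2^*L_2\lra0.
$$
Both $M_\nu$ have negative degree, so $H^0(M_\nu)=0$. By the K\"unneth formula
$$
H^k(M_1\boxtimes M_2)=\bigoplus_{i+j=k}H^i(M_1)\otimes H^j(M_2)=0\qquad\text{for }k=0,1.
$$
Therefore
$$
H^0(X,q_1^*L_1\otimes q_2^*L_2)=H^0(X_1,L_1)\otimes H^0(X_2,L_2).
$$
Taking both $L_\nu$ trivial, we see that $X$ is connected. If $(L_1,L_2)\in\ker\varphi$, the left side is nonzero. Then each $L_\nu$ has a nonzero section and, being of degree 0, is trivial. So $\varphi$ is an injective homomorphism of complex tori, hence an embedding.

(b) We have $N_{q_1}q_1^*=\deg q_1=d_2$. For $y\in X_1$ the divisor $q_{2*}q_1^*(y)=f_2^*f_1(y)$ is a fibre of $f_2$. Its class does not depend on $y$, so $N_{q_2}q_1^*=0$. The same holds with the indices exchanged.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $X_1$ and $X_2$ from Proposition \ref{prop:fp}. They are connected, being images of $X$, so Proposition \ref{prop:emb} applies. We have
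\begin{equation}\label{eq:two}
N\varphi=3\qquad\text{and}\qquad\varphi N=1-\gamma_D.
\end{equation}
The first equation is Proposition \ref{prop:emb}(b). The second holds on the classes $p-p'$ with $p,p'\notin\pi^{-1}(B)$ by \eqref{eq:lines}, since all fibres of $\pi$ are linearly equivalent, and these classes generate $JX$.

By the first equation $N$ is surjective, so the second gives $\im\varphi=P$. As $\varphi$ is an embedding, it is an isomorphism onto $P$. The polarization $\varphi^*\Theta$ is given by the homomorphism $\hat\varphi\varphi=N\varphi=3$, so it is three times the product polarization. Finally, $f_\nu$ has $2g(X_\nu)+4$ branch points by the Hurwitz formula. These numbers add up to $2g+2$, whence $\dim P=g(X_1)+g(X_2)=g-3$.
\end{proof}

\begin{rem}
For simply ramified triple coverings, Proposition \ref{prop:emb}(a) is the corollary in the introduction of \cite{lrr}, where the authors note that they know no other proof. It needs no condition on the ramification or on the degrees. In particular the condition $d_1\mid d_2$ mentioned in the introduction of \cite{self} is not necessary. Induction on the number of factors shows that for $m$ coverings of degree $n$ with pairwise disjoint branch loci, $JX_1\times\dots\times JX_m$ is a Prym-Tyurin variety of exponent $n^{m-1}$ in the Jacobian of the fibre product. For simple coverings this was proved in \cite{prod}.
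\end{rem}

\section{Existence of the coverings}

The next statement is part of \cite[Theorem 4.1]{lrr}. We need it only to see that both cases of Theorem B occur. It follows by applying the construction of section 2 a second time.

\begin{prop}\label{prop:conv}
Every pair of connected, simply ramified triple coverings $f_\nu:X_\nu\to\PP^1$ with disjoint branch loci $B_\nu$ arises as in Theorem A from a connected \'etale triple covering of a hyperelliptic curve of genus $g(X_1)+g(X_2)+3$.
\end{prop}

\begin{proof}
Put $B=B_1\cup B_2$. For $z\notin B$ regard $f_1^{-1}(z)\times f_2^{-1}(z)$ as a matrix $Q$. Its six transversals and their two triples define coverings of $\PP^1\setminus B$, with smooth completions $\tilde C\to C\to\PP^1$.

A loop around $b\in B$ exchanges two rows or two columns of $Q$. It thus acts on the transversals as an involution exchanging the triples. Hence the double covering $C\to\PP^1$ has branch locus $B$, which gives its genus. Moreover all ramification indices of $\tilde C$ over $B$ equal 2, so $\tilde C\to C$ is \'etale. The loops around $B_1$ fix the columns and generate all permutations of the rows, so $\tilde C$ is connected.

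A point over $z$ of the associated curve $X\subset\tilde C^{(2)}$ is a pair of transversals of $Q$, one from each triple. Taking their common point identifies $X$ with the connected curve $X_1\times_{\PP^1}X_2$. The rows and columns of $(P_{ij})$ become the transversals of $Q$. Each row or column of $Q$ meets each of these exactly once, so the rows and columns of $Q$ are the six transversals of $(P_{ij})$. Hence Proposition \ref{prop:fp} returns $f_1$ and $f_2$.
\end{proof}

By Riemann's existence theorem, any even number $\geq4$ of points of $\PP^1$ is the branch locus of a connected, simply ramified triple covering: take the monodromy $(12),(12),(13),\dots,(13)$. So all pairs of genera $g(X_1),g(X_2)\ge0$ with sum $g-3$ occur.

\section{The Abel-Prym map}

Let $\alpha:X\to JX$ be the Abel map with base point $p_0$, and let $\alpha_\nu:X_\nu\to JX_\nu$ be the one with base point $q_\nu(p_0)$.

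\begin{proof}[Proof of Theorem B]
By \eqref{eq:two} we have $\beta_P=-\varphi N\alpha$. So $\beta_P$ is the composition
$$
X\hookrightarrow X_1\times X_2\xrightarrow{\ \alpha_1\times\alpha_2\ }JX_1\times JX_2\xrightarrow{\ -\varphi\ }P,
$$
in which the last map is an isomorphism. If both genera are positive, then $\alpha_1$ and $\alpha_2$ are embeddings, and so is $\beta_P$. If, say, $X_1$ is rational, then $\beta_P$ factors through the triple covering $q_2$ and is not injective.
\end{proof}

\begin{rem}\label{rem:exc}
By section 4 the case $g(X_1)=0$ occurs for every $g\ge3$. In the notation of \cite{lrr} it is the type $(4,2g-2)$. The proof of \cite[Proposition 6.1]{lrr} applies Castelnuovo's inequality to $q_1$ and a pencil of degree at most 5. This requires that the two maps have no common factor, whereas for rational $X_1$ the moving part of the pencil can be $q_1$ itself.
\end{rem}

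The same embedding gives \cite[Corollary 6.4]{lrr}, without the hypotheses of simple ramification and $n\geq3$.

\begin{cor}
Let $X_1$ and $X_2$ be smooth connected curves of positive genera $g_1,g_2$, given as triple coverings of $\PP^1$ with disjoint branch loci. Put $n=g_1+g_2$ and let $\xi$ be the class of the product principal polarization of $JX_1\times JX_2$. Then $3\,\xi^{n-1}/(n-1)!$ is the class of a smooth irreducible curve.
\end{cor}

\begin{proof}
Embed the smooth connected curve $X=X_1\times_{\PP^1}X_2$ by $\alpha_1\times\alpha_2$. As the pull-back of the diagonal of $\PP^1\times\PP^1$, it has class $3[X_1\times\mathrm{pt}]+3[\mathrm{pt}\times X_2]$. Write $\xi=\theta_1+\theta_2$, with $\theta_\nu$ the theta class of $JX_\nu$. On $JX_\nu$, Poincar\'e's formula \cite[11.2.1]{bl} gives $\theta_\nu^{g_\nu-1}/(g_\nu-1)!=[X_\nu]$ and $\theta_\nu^{g_\nu}/g_\nu!=[\mathrm{pt}]$. Hence
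$$
\frac{\xi^{n-1}}{(n-1)!}
=\frac{\theta_1^{g_1-1}}{(g_1-1)!}\,\frac{\theta_2^{g_2}}{g_2!}
+\frac{\theta_1^{g_1}}{g_1!}\,\frac{\theta_2^{g_2-1}}{(g_2-1)!}
=[X_1\times\mathrm{pt}]+[\mathrm{pt}\times X_2],
$$
which proves the assertion.
\end{proof}

\end{document}
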